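\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\def\fa{{\mathfrak{a}}}
\def\fg{{\mathfrak{g}}}
\def\fh{{\mathfrak{h}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fs{{\mathfrak{s}}}
\def\fz{{\mathfrak{z}}}
\def\ff{{\mathbf{f}}}
\def\BA{{\mathbb{A}}}
\def\BC{{\mathbb{C}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\SL{\mathrm{SL}}
\def\re{\mathrm{re}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
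\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Coideal subalgebras and affine standard Lyndon words]
{Coideal subalgebras of quantum affine Borel algebras\\ and standard Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the right coideal subalgebras containing the Cartan part in the Borel subalgebra of any quantum
affine algebra, twisted or not, for generic $q$, and determine all inclusions among them. This is the affine
counterpart of Kharchenko's conjecture, proved in finite type by Heckenberger and Schneider. The Weyl group is
replaced by pairs formed by a biclosed set of real roots and a graded space of imaginary root vectors. We deduce that
every graded coisotropic subalgebra of $\fn^+$ can be quantized in affine type, and show that this fails for an
indefinite Kac-Moody algebra of rank three. We also prove that quantization does not change the standard Lyndon
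words in untwisted affine types, and identify the subalgebras generated by their $q$-bracketings.
\end{abstract}

\maketitle


\section{Introduction}


\subsection{Summary}
\

Let $\fg$ be a symmetrizable Kac-Moody algebra with positive subalgebra $\fn^+$. Each order on the simple roots singles
out a basis of $\fn^+$ labeled by standard Lyndon words~\cite{LR}. In finite type, the resulting order on the positive
roots is convex, and the $q$-bracketings of these words are multiples of Lusztig's root vectors~\cite{R,L}. Both facts
reflect one structure (cf.~\cite{An}): the $q$-bracketings of all words larger than a given one generate
a \emph{coideal subalgebra} of $U_q(\fn^+)$, in the sense of Definition~\ref{def:coideal}.

In finite type, all such subalgebras are known. Kharchenko conjectured that their number is the order of the
Weyl group $W$, following computations in types $A$ and $B$, see~\cite{KS,Kh}. Heckenberger and Schneider~\cite{HS} proved
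that they are exactly the quantum Schubert cells $U^+[w]$, $w\in W$, and that inclusion is given by the weak order.

In affine type, the Weyl group cannot be the whole answer, since the algebras $U^+[w]$ involve no imaginary roots.
The affine standard Lyndon words, studied by Avdieiev, Elkins, and Tsymbaliuk in~\cite{AT,ET1,ET2}, indicate what is missing.
The imaginary words are scattered among the real ones, and their positions are governed by flags in the imaginary root
spaces~\cite{ET1}. Those papers treat the Lie algebra only. This leaves two questions: what replaces the theorem of~\cite{HS}
in affine type, and do these words and flags survive quantization?

We answer both, working over $\BC(q)$ with $q$ an indeterminate. A coideal subalgebra $K$ has a set $\Phi(K)$ of real roots,
which is read off from its Hilbert series. Our main result (Theorems~\ref{thm:main} and~\ref{thm:order}) is an explicit bijection
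\begin{equation}\label{eq:intro}
  \big\{\text{coideal subalgebras}\big\} \longleftrightarrow
  \big\{(B,Z) \,\big|\, B\subset \Delta^{+,\re} \text{ biclosed},\ Z\subset \fz_B \text{ graded}\big\}
\end{equation}
in every affine type, together with a criterion for inclusion. Here $B=\Phi(K)$, and $Z$ is a subspace of a space
$\fz_B\subset U_q(\fn^+)$ of imaginary root vectors. In untwisted types, each degree $k\delta$ of $\fz_B$ has
the dimension of the face of the finite Coxeter fan attached to $B$. The cells $U^+[w]$ correspond to the finite sets $B$.

The classification has two applications:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$]
In affine type, every graded coisotropic subalgebra of $\fn^+$ is the classical limit of a coideal subalgebra
(Theorem~\ref{thm:quant}). This is not a formal fact. We construct a coisotropic subalgebra in an indefinite type
for which no coideal subalgebra even has the correct Hilbert series (Theorem~\ref{thm:nonquant}).

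\item[$\bullet$]
In untwisted affine types, $U_q(\fn^+)$ and $\fn^+$ have the same standard Lyndon words for every order. The $q$-bracketings
of the words in any upper set are PBW generators of a coideal subalgebra, whose data~\eqref{eq:intro} we compute from
the flags of~\cite{ET1} (Theorem~\ref{thm:lyndon}). Thus the descriptions of these words in~\cite{AT,ET1,ET2} apply
verbatim to quantum affine algebras.
\end{itemize}
We do not treat numerical values of $q$, and we do not obtain a classification in indefinite types.

Let us indicate which ingredients come from earlier work. Biclosed sets of affine root systems were described by
Dyer, Cellini-Papi, Ito, and Barkley-Speyer, see~\cite{CP,I,BS1}. The passage from coisotropic to Lagrangian subalgebras
is due to Drinfeld~\cite{D2}, and nonstandard Borel subalgebras of affine Lie algebras were studied in~\cite{JK,F}.
Our reduction to Levi algebras is modeled on the slope subalgebras of~\cite{N} and the face functors of~\cite{MT},
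and we determine these algebras by the argument of~\cite{SV}. Convex PBW bases of quantum affine algebras go back
to~\cite{B}. Unlike~\cite{B,HS}, we do not use the braid group action. Instead, we compare two coideal subalgebras
in the first degree where one fails to contain the other.


\subsection{Outline}
\

\noindent
The paper is organized as follows:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$]
In Section~\ref{sec:setup}, we fix notation and recall the biclosed sets of affine root systems.

\item[$\bullet$]
In Section~\ref{sec:general}, we develop duality, classical limits, and slope subalgebras for an arbitrary symmetrizable $\fg$.

\item[$\bullet$]
In Section~\ref{sec:class}, we prove the classification and describe the inclusions.

\item[$\bullet$]
In Section~\ref{sec:quant}, we treat the quantization of coisotropic subalgebras.

\item[$\bullet$]
In Section~\ref{sec:lyndon}, we apply the classification to affine standard Lyndon words.
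\end{itemize}


\section{Setup and Notations}\label{sec:setup}


\subsection{Roots and biclosed sets}
\

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a symmetrizable Kac-Moody algebra~\cite{K} with generators $e_i,f_i$ and simple roots
$\alpha_i$ ($i\in I$). We write $Q\supset Q^+$ for the root lattice and its positive cone, $\Delta^+\supset\Delta^{+,\re}$
for the positive and the positive real roots, and $\mult\beta=\dim\fg_\beta$. The invariant form is normalized so that
$(\alpha_i,\alpha_i)\in 2\BZ_{>0}$. ``Graded'' means $Q$-graded, and degrees are compared in the partial order defined by $Q^+$.

A set $B\subset\Delta^{+,\re}$ is \emph{closed} if it contains every real root $a\beta+b\gamma$ with $\beta,\gamma\in B$ and $a,b>0$.
It is \textbf{biclosed} if both $B$ and $\Delta^{+,\re}\setminus B$ are closed. The finite biclosed sets are the inversion sets
$N(w)=\{\beta\in\Delta^+ \,|\, w^{-1}\beta<0\}$, $w\in W$.


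\subsection{Coideal subalgebras}
\

Let $\Bbbk=\BC(q)$. By a \textbf{self-dual algebra} we mean a $Q^+$-graded $\Bbbk$-algebra $H$, with $H_0=\Bbbk$ and
$\dim H_\beta<\infty$, equipped with the following data:
\begin{itemize}[leftmargin=0.7cm]
\item[$\bullet$]
a graded, coassociative, and counital algebra map $r\colon H\to H\otimes H$, where
$(a\otimes b)(c\otimes d)=q^{(\deg b,\deg c)}ac\otimes bd$;

\item[$\bullet$]
a nondegenerate symmetric form, for which distinct degrees are orthogonal, $(1,1)=1$, and $(x,yz)=(r(x),y\otimes z)$.
\end{itemize}
For a graded subspace $K\subset H$, let $K_+$ be its part of nonzero degree, and let $\ch K=\sum_\beta \dim K_\beta\, x^\beta$.

\begin{definition}\label{def:coideal}
A \textbf{coideal subalgebra} of $H$ is a graded unital subalgebra $K$ with $r(K)\subset K\otimes H$.
Its \textbf{exponents} $m_\beta(K)$ are defined by
\begin{equation*}
  \ch K=\prod_{\beta\in Q^+\setminus\{0\}}(1-x^\beta)^{-m_\beta(K)} .
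\end{equation*}
\end{definition}

Our main example is Lusztig's algebra $\ff=U_q(\fn^+)$. It is the quotient of the free algebra on primitive generators $E_i$
by the radical of the unique form as above for which the $E_i$ have prescribed nonzero norms. The radical does not
depend on those norms. We need the following facts from~\cite[\S1.2, \S14.2, \S33.1]{Lu}:
\begin{itemize}[leftmargin=0.7cm]
\item[$\bullet$]
The algebra $\ff$ is defined by the quantum Serre relations.

\item[$\bullet$]
Let $\BA$ be the localization of $\BC[q]$ at $q=1$, and let $\ff_\BA$ be the $\BA$-subalgebra generated by the $E_i$.
Then $\ff_\BA/(q-1)\ff_\BA=U(\fn^+)$. In particular, $m_\beta(\ff)=\mult\beta$.

\item[$\bullet$]
In Lusztig's normalization, the form has an almost orthonormal basis, so it is anisotropic over $\BQ(q)$.
Hence it is nondegenerate on any subspace defined over $\BQ(q)$.
\end{itemize}

Let $U^{\geq 0}=\ff\, U^0$ be the quantum Borel algebra, with coproduct $E_i\mapsto E_i\otimes 1+K_i\otimes E_i$ and with Cartan part
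$U^0$ separating $Q$. The map $K\mapsto KU^0$ identifies the coideal subalgebras of $\ff$ with the right coideal subalgebras
of $U^{\geq 0}$ that contain $U^0$. These are the objects classified in~\cite{HS} in finite type.


\subsection{Affine root systems}\label{ssec:affine}
\

Assume that $\fg$ is affine, with minimal imaginary root $\delta$. Let $\theta\colon Q\to\BR$ be linear with $\theta(\delta)=0$.
The real roots killed by $\theta$ form a root subsystem. It has a canonical base consisting of positive roots, whose Cartan
integers form a generalized Cartan matrix~\cite[\S5.7]{MP}. Its irreducible components $\Delta_c$ are pairwise orthogonal.
They are infinite and the form is semidefinite, so each $\Delta_c$ is the set of real roots of an affine Lie algebra $\fg^c$.
We call the indices $c$ the \emph{components} of $\theta$, and write $\Pi_c\subset\Delta_c^+$ for the simple and the positive roots.
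The set $\Pi_c$ is linearly independent, and $\delta$ is a combination of $\Pi_c$ with positive coefficients.
Let $\mult_c(k\delta)\geq 0$ be the multiplicity of $k\delta$ in $\fg^c$.

\begin{proposition}\label{prop:biclosed}(\cite{CP,I,BS1})
A set $B\subset\Delta^{+,\re}$ is biclosed if and only if
\begin{equation}\label{eq:biclosed}
  B=\{\beta\in\Delta^{+,\re} \,|\, \theta(\beta)>0\}\sqcup\bigsqcup_c B_c
\end{equation}
for some $\theta$ with $\theta(\delta)=0$, where $B_c\subset\Delta_c^+$ and, for each component $c$, either $B_c$ or
$\Delta_c^+\setminus B_c$ is an inversion set for $\fg^c$.
\end{proposition}

This statement depends only on the rays spanned by the roots, so it covers the twisted types.
We call $c$ \textbf{small} if $B_c$ is finite, and \textbf{large} otherwise.

The \emph{tail} of a real root $\beta$ consists of the roots $\beta+k\delta$ with $k\gg 0$. Then $\theta(\beta)>0$ exactly when $B$ contains
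the tail of $\beta$ but not that of $-\beta$. Likewise, $\beta$ lies in a large (resp.\ small) component exactly when $B$ contains both
(resp.\ neither) of these tails. In particular, $B$ determines the signs of $\theta$ on all roots.


\section{Coideal subalgebras in arbitrary type}\label{sec:general}

In this section, $\fg$ is any symmetrizable Kac-Moody algebra.


\subsection{Duality}
\

Let $H$ be a self-dual algebra. The following freeness result is standard, cf.~\cite{Ma,HS}.

\begin{lemma}\label{lem:free}
If $K\subset L$ are coideal subalgebras of $H$, then $\ch L=\ch K\cdot\ch(L/K_+L)$.
\end{lemma}

\begin{proof}
Let $\pi\colon L\to L/K_+L$ be the projection, and choose homogeneous $x_a\in L$ whose images form a basis.
They generate $L$ as a left $K$-module. Suppose that $\sum k_ax_a=0$ is a nontrivial homogeneous relation.
If $r(x)=\sum x'\otimes x''$, then
  $$(\pi\otimes\id)\,r(kx)=\sum q^{(\deg k,\deg x')}\pi(x')\otimes kx'' \qquad (k\in K,\ x\in L).$$
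Apply this to the relation, and take the component whose left degree $\gamma$ is maximal among the $\deg x_a$ with $k_a\ne 0$.
We get $\sum_{\deg x_a=\gamma}\pi(x_a)\otimes k_a=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $K,L$ be coideal subalgebras of $H$, and set $K^\vee=(K_+H)^\perp$.

\smallskip
\noindent
(a) $K^\vee$ is a coideal subalgebra, and $\ch K\cdot\ch K^\vee=\ch H$.

\smallskip
\noindent
(b) $L\subset K^\vee$ if and only if $(K_+,L_+)=0$. Moreover, $K^{\vee\vee}=K$.
\end{lemma}

\begin{proof}
As $K_+H$ is a right ideal, we have $r(K^\vee)\subset K^\vee\otimes H$. For $k\in K_+$, we have $r(k)\in 1\otimes k+K_+\otimes H$.
Thus $r(K_+H)\subset K_+H\otimes H+H\otimes K_+H$, and so $K^\vee$ is a subalgebra. Lemma~\ref{lem:free} completes (a).
If $(K_+,L_+)=0$, then $(kx,l)=(k\otimes x,r(l))=0$ for $k\in K_+$, $x\in H$, $l\in L$. The converse is clear.
By symmetry $K\subset K^{\vee\vee}$, and (a) gives equality.
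\end{proof}


\subsection{Classical limit}
\

A graded subalgebra $\fs\subset\fn^+$ is \textbf{coisotropic} if its annihilator $\fs^\perp\subset\fn^-$ with respect to
the invariant form is also a subalgebra. We set $\Phi(\fs)=\{\beta\in\Delta^{+,\re} \,|\, \fs_\beta\ne 0\}$.

\begin{lemma}\label{lem:limit}
Let $K$ be a coideal subalgebra of $\ff$. The image of $K\cap\ff_\BA$ in $U(\fn^+)$ equals $U(\fs)$ for a coisotropic
subalgebra $\fs=\fs(K)$, and $m_\beta(K)=\dim\fs_\beta$. If $\beta\ne 0$ and $\fs_\beta\subset[\fs,\fs]$, then $K_\beta\subset K_+^2$.
\end{lemma}

\begin{proof}
In each degree, $K_\BA=K\cap\ff_\BA$ is a direct summand of $\ff_\BA$. Hence its image has Hilbert series $\ch K$, and is a subalgebra and
a right coideal. Since $U(\fn^+)$ is cocommutative, the image is a subbialgebra, so it has the form $U(\fs)$.
The PBW theorem gives the exponents, and Nakayama's lemma gives the last claim.

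Let a homogeneous $x\in K_\BA$ lift $\bar x\in\fs$. Then $r(x)-x\otimes 1-1\otimes x=(q-1)y$ with $y\in K_\BA\otimes\ff_\BA$.
Up to a fixed nonzero scalar, $\bar y-\bar y^{\mathrm{op}}$ is the component in $\fn^+\otimes\fn^+$ of the standard cobracket of $\bar x$.
This component of the cobracket is the transpose of the Lie bracket of $\fn^-$, see~\cite{D1}. As $\bar y\in U(\fs)\otimes U(\fn^+)$,
it maps $\fs$ to $\fs\otimes\fn^+ +\fn^+\otimes\fs$. Therefore $\fs^\perp$ is a subalgebra.
\end{proof}

Thus $0\leq m_\beta(K)\leq m_\beta(K')\leq\mult\beta$ whenever $K\subset K'$. We set $\Phi(K)=\Phi(\fs(K))$.
By Lemma~\ref{lem:dual}, the sets $\Phi(K)$ and $\Phi(K^\vee)$ are complementary in $\Delta^{+,\re}$.

\begin{lemma}\label{lem:lagr}
Let $\fs$ be coisotropic. Then $\fm=\fs\oplus\fh\oplus\fs^\perp$ is a subalgebra of $\fg$, and $\Phi(\fs)$ is biclosed.
If $\Phi(\fs)$ is finite, then $\fs$ vanishes in all imaginary degrees.
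\end{lemma}

\begin{proof}
The space $\fm$ is the orthogonal complement of $\fs\oplus\fs^\perp$ in $\fg$. By invariance, $[\fs,\fs^\perp]$ is orthogonal to both
$\fs$ and $\fs^\perp$. This proves the first claim.

The set $\Psi$ of real roots of $\fm$ contains exactly one of $\pm\beta$ for each real $\beta$. By $\mathfrak{sl}_2$-theory,
\begin{equation}\label{eq:raise}
  \beta,\gamma\in\Psi,\ (\beta,\gamma)<0 \ \Longrightarrow\ s_\beta\gamma\in\Psi .
\end{equation}
Consider a plane spanned by two real roots. Its real roots form the root system of a dihedral group. They are arranged in
a finite cycle, or in two opposite doubly infinite sequences. Suppose that $\beta\in\Psi$ and $-\gamma\notin\Psi$ are consecutive.
Then $\{\beta,\gamma\}\subset\Psi$ is, up to sign, conjugate to a base, and~\eqref{eq:raise} puts the whole corresponding positive
system in $\Psi$. If there is no such pair, then $\Psi$ meets the plane in one of the two sequences. In both cases $\Psi$ is cut out
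by a half-plane. Hence $\Phi(\fs)$ is biclosed.

If $\Phi(\fs)=N(w)$, then $\fm$ contains all $\fg_{-w\alpha_i}$. These generate $\bigoplus_{\beta\in\Delta^+}\fg_{-w\beta}$,
which contains all negative imaginary root spaces. The last claim follows.
\end{proof}

The next lemma is our main tool for proving inclusions.

\begin{lemma}\label{lem:jump}
Let $K\subset K'$ be coideal subalgebras of $\ff$. If $x\in K'_\beta\setminus K$ satisfies $r(x)\in x\otimes 1+K\otimes\ff$,
then $m_\beta(K)<m_\beta(K')$.
\end{lemma}

\begin{proof}
The algebra $K''\subset K'$ generated by $K$ and $x$ is a coideal subalgebra. It agrees with $K$ in degrees $<\beta$
and is larger in degree $\beta$. So $m_\beta(K)<m_\beta(K'')\leq m_\beta(K')$.
\end{proof}

\begin{corollary}\label{cor:first}
Let $K,K'$ be coideal subalgebras of $\ff$ with $\Phi(K)\subset\Phi(K')$. If $\beta$ is a minimal degree with $K_\beta\not\subset K'$,
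then $\beta$ is an imaginary root and $K_\beta\not\subset K_+^2$. In particular, $K\subset K'$ if all imaginary exponents of $K$ vanish.
\end{corollary}

\begin{proof}
Pick $x\in K_\beta\setminus K'$. By minimality, $x\notin K_+^2$ and $r(x)\in x\otimes 1+K'\otimes\ff$. So $m_\beta(K)>0$ by
Lemma~\ref{lem:limit}, and $m_\beta(K')<\mult\beta$ by Lemma~\ref{lem:jump}. Thus $\beta$ is a root, and it cannot be real.
\end{proof}


\subsection{Slope subalgebras}
\

Let $\theta\colon Q\to\BR$ be linear. Define $\ff^{\theta>0}$ as the largest graded subspace $K$ such that $r(K)\subset K\otimes\ff$ and
$\theta$ is positive on all degrees occurring in $K_+$. A product of two such subspaces has the same properties, so $\ff^{\theta>0}$ is
a coideal subalgebra. We define $\ff^{\theta\geq 0}$, $\ff^{\theta<0}$, and $\ff^{\theta\leq 0}$ in the same way.

\begin{lemma}\label{lem:slope}
We have $\ff^{\theta>0}=(\ff^{\theta\leq 0})^\vee$. The exponent at $\beta$ of each of the four algebras is $\mult\beta$
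if $\theta(\beta)$ satisfies the defining inequality, and is zero otherwise.
\end{lemma}

\begin{proof}
Let $K=\ff^{\theta>0}$ and $L=\ff^{\theta\leq 0}$. By Lemma~\ref{lem:dual}, we have $K\subset L^\vee$, $L\subset K^\vee$, and
$\ch L^\vee/\ch K=\ch K^\vee/\ch L$. So a minimal degree $\beta$ in which the first inclusion is strict is also minimal for the second.
If $\theta(\beta)>0$, then $K+L^\vee_\beta$ contradicts the maximality of $K$. Otherwise, $L+K^\vee_\beta$ contradicts the maximality of $L$.
Hence $K=L^\vee$ and $\log\ch K+\log\ch L=\log\ch\ff$. The two summands are supported in complementary half-spaces,
which gives the exponents. Finally, replace $\theta$ by $-\theta$.
\end{proof}

For an inversion set $N=N(w)$, take $\theta(\beta)=-\mathrm{ht}(w^{-1}\beta)$ and set $\ff[N]=\ff^{\theta>0}$. Its exponents are
$1$ on $N$ and $0$ elsewhere, and no imaginary root is the degree of a nonzero element of $\ff[N]$.
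Lemma~\ref{lem:lagr} and Corollary~\ref{cor:first} yield:

\begin{corollary}\label{cor:finite}
$\ff[N]$ is the only coideal subalgebra $K$ with $\Phi(K)=N$.
\end{corollary}

So $\ff[N(w)]$ is the algebra $U^+[w]$, and in finite type we recover the theorem of~\cite{HS} for generic $q$.

Define the \textbf{Levi algebra} $\ff^\theta$ as the part of $\ff^{\theta\geq 0}$ in the degrees killed by $\theta$.
The projection $\mathrm{pr}\colon\ff^{\theta\geq 0}\to\ff^\theta$ is an algebra map. By coassociativity,
$r_\theta=(\mathrm{pr}\otimes\id)\,r$ maps $\ff^\theta$ to $\ff^\theta\otimes\ff^\theta$. As $\ff^\theta$ is defined over $\BQ(q)$,
it is a self-dual algebra with coproduct $r_\theta$.

\begin{lemma}\label{lem:levi}
The map $K\mapsto K\cap\ff^\theta$ is an isomorphism from the poset of coideal subalgebras with $\ff^{\theta>0}\subset K\subset\ff^{\theta\geq 0}$
onto the poset of coideal subalgebras of $\ff^\theta$. It preserves the exponents at the degrees killed by $\theta$,
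and $K$ is generated by $\ff^{\theta>0}$ and $K\cap\ff^\theta$.
\end{lemma}

\begin{proof}
Clearly, $K\cap\ff^\theta$ is a coideal subalgebra of $\ff^\theta$. Its Hilbert series is the part of $\ch K$ in the degrees killed by $\theta$,
which gives the claim on exponents. For a coideal subalgebra $D\subset\ff^\theta$, set
  $$\widehat D=\{x\in\ff^{\theta\geq 0} \,|\, (\mathrm{pr}\otimes\id)\,r(x)\in D\otimes\ff\}.$$
This is a coideal subalgebra of $\ff$ that contains $\ff^{\theta>0}$, and $\widehat D\cap\ff^\theta=D$. If $K$ is as in the lemma and
$K\cap\ff^\theta=D$, then $K\subset\widehat D$, and equality holds because the exponents agree. Finally, the classical limit of
the subalgebra generated by $\ff^{\theta>0}$ and $D$ contains $\fs(K)$, so this subalgebra is $K$.
\end{proof}


\section{Classification in affine type}\label{sec:class}

In this section, $\fg$ is affine and all functionals $\theta$ satisfy $\theta(\delta)=0$. The imaginary exponents of $\ff^{\theta>0}$ and
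$\ff^{\theta<0}$ then vanish. By Corollary~\ref{cor:first} and Lemma~\ref{lem:slope}, these algebras, as well as $\ff^{\theta\geq 0}$ and $\ff^\theta$,
depend only on the signs of $\theta$ on the roots. For a space $Z$ graded by $\BZ_{>0}\delta$, we abbreviate $Z_{k\delta}$ to $Z_k$.


\subsection{Levi algebras}
\

Let $\fz^\theta$ be the space of $r_\theta$-primitive elements of $\ff^\theta$ with degrees in $\BZ_{>0}\delta$.
Let $\ff^c$ be Lusztig's algebra of $\fg^c$, defined by the restriction of the form to $\Pi_c$.

\begin{proposition}\label{prop:levi}
There is an isomorphism of self-dual algebras
\begin{equation}\label{eq:levi}
  \ff^\theta\simeq\bigotimes_c\ff^c\otimes\Sym\fz^\theta, \qquad \text{and} \qquad
  \dim\fz^\theta_k=\mult(k\delta)-\sum_c\mult_c(k\delta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta\in\Pi_c$ be written as a sum of positive roots killed by $\theta$. The sum of the terms outside $\Delta_c$ lies in the span of
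$\Delta_c$ and is orthogonal to $\Delta_c$, so it is a nonnegative multiple of $\delta$. Expanding in $\Pi_c$, we see that the whole sum
has a single term. Hence $\ff^\theta_\beta$ is spanned by one element $X_\beta$, which is primitive.

By nondegeneracy over $\BQ(q)$, the primitive elements form a complement to $(\ff^\theta_+)^2$ in $\ff^\theta_+$, and so they generate $\ff^\theta$.
If $z\in\fz^\theta$ and $x$ is primitive, then $zx-xz$ is primitive because $(\delta,Q)=0$. It also lies in $(\ff^\theta_+)^2$, so it vanishes.
Thus $\fz^\theta$ is central.

Let $T$ be the free algebra on all the $X_\beta$. We obtain a map $T\otimes\Sym\fz^\theta\to\ff^\theta$ that respects products and coproducts.
The pullback of the form is determined by its values on the generators. So it is the tensor product of Lusztig's form on $T$
and a nondegenerate form on $\Sym\fz^\theta$. The image $G$ is defined over $\BQ(q)$, so the kernel of the map is the radical of this pullback.
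Therefore $G\simeq\bigotimes_c\ff^c\otimes\Sym\fz^\theta$.

Suppose that $\beta$ is a minimal degree with $G_\beta\ne\ff^\theta_\beta$. Then $m_\beta(G)<m_\beta(\ff^\theta)$, and some primitive element of
degree $\beta$ is not in $G$. The first property forces $\beta\in\BZ\delta$, and then the second contradicts $\fz^\theta\subset G$.
So $G=\ff^\theta$. Comparing the exponents at $k\delta$ gives the dimension formula.
\end{proof}

If $\fg$ is the untwisted affinization of a simple Lie algebra of rank $n$, then $\dim\fz^\theta_k=n-\sum_c(|\Pi_c|-1)$ for every $k$.
This is the dimension of the face of the finite Coxeter fan containing $\theta$.


\subsection{Statement and proof of the classification}
\

Let $B$ be a biclosed set, written as in~\eqref{eq:biclosed}, and set $\fz_B=\fz^\theta$. Define coideal subalgebras $K_c\subset\ff^c$ by
\begin{equation*}
  K_c=\begin{cases}
        \ff^c[B_c] & \text{if $c$ is small},\\
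        \ff^c[\Delta_c^+\setminus B_c]^\vee & \text{if $c$ is large},
      \end{cases}
\end{equation*}
where the dual is taken in $\ff^c$. For a graded subspace $Z\subset\fz_B$, let $K(B,Z)$ be the subalgebra of $\ff$ generated by
$\ff^{\theta>0}$, all the $K_c$, and $Z$.

\begin{theorem}\label{thm:main}
The map $(B,Z)\mapsto K(B,Z)$ is a bijection from the set of pairs consisting of a biclosed set $B$ and a graded subspace $Z\subset\fz_B$
onto the set of coideal subalgebras of $\ff$. For $K=K(B,Z)$, we have $\Phi(K)=B$, $K\cap\fz_B=Z$, and
\begin{equation}\label{eq:exponents}
  m_{k\delta}(K)=\dim Z_k+\sum_{c\ \mathrm{large}}\mult_c(k\delta).
\end{equation}
\end{theorem}

\begin{proof}
Let $D=\bigotimes_cK_c$. By Lemma~\ref{lem:levi}, $K(B,Z)$ is the coideal subalgebra corresponding to $D\otimes\Sym Z\subset\ff^\theta$.
This proves everything except surjectivity.

Let $K$ be a coideal subalgebra. The set $B=\Phi(K)$ is biclosed by Lemma~\ref{lem:lagr}, and we use the above notation for it.
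Corollary~\ref{cor:first} gives $\ff^{\theta>0}\subset K$ and $\ff^{\theta<0}\subset K^\vee$. The latter means that $K\subset\ff^{\theta\geq 0}$.
By Lemma~\ref{lem:levi}, it remains to show that $K^0=K\cap\ff^\theta$ has the form $D\otimes\Sym Z$.

Let $p_c\colon\ff^\theta\to\ff^c$ and $p\colon\ff^\theta\to\Sym\fz^\theta$ be obtained by applying the counit to all other factors of~\eqref{eq:levi}.
These maps respect products and coproducts, and are adjoint to the inclusions. In particular, they send coideal subalgebras to coideal subalgebras.
We claim that
\begin{equation}\label{eq:claim}
  K_c\subset K^0 \quad \text{and} \quad p_c(K^0)=K_c \qquad \text{for every } c.
\end{equation}

Assume first that $c$ is small. The coideal subalgebra of $\ff$ corresponding to $K_c$ has no imaginary exponents, and its real roots lie in $B$.
So $K_c\subset K^0$ by Corollary~\ref{cor:first}. Put $M=p_c(K^0)\supset K_c$. The exponents of $K^0$ and $K_c$ differ only at multiples of $\delta$
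and at roots of the other components. By Lemma~\ref{lem:free}, all degrees of $K^0/(K_c)_+K^0$ are therefore orthogonal to $\Delta_c$.
This space surjects onto $M/(K_c)_+M$, whose degrees lie in the span of $\Delta_c$. Thus $M/(K_c)_+M$ is concentrated in degrees $\BZ\delta$.
Applying Lemma~\ref{lem:free} again, we see that $M$ and $K_c$ have the same real exponents. Hence $M=K_c$ by Corollary~\ref{cor:finite} for $\fg^c$.

Assume now that $c$ is large. Let $L^0$ be the dual of $K^0$ in $\ff^\theta$, and let $L_c=\ff^c[\Delta^+_c\setminus B_c]$.
By Lemma~\ref{lem:levi}, $L^0$ corresponds to a coideal subalgebra of $\ff$ whose set of real roots is~\eqref{eq:biclosed} with all the $B_c$ replaced
by their complements. For this set $c$ is small, so $L_c\subset L^0$ and $p_c(L^0)=L_c$. The second property shows that $(K_c)_+$ is orthogonal
to $L^0$, whence $K_c\subset K^0$. The first shows that $p_c(K^0)_+$ is orthogonal to $L_c$, whence $p_c(K^0)\subset K_c$.
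In both steps we used Lemma~\ref{lem:dual}(b). This proves~\eqref{eq:claim}.

As $\Sym\fz^\theta$ is cocommutative, $p(K^0)=\Sym Z$ for a graded subspace $Z\subset\fz^\theta$. Let $p'_c$ be the projection onto the product of
all factors of~\eqref{eq:levi} other than $\ff^c$. Then $(p_c\otimes p'_c)\,r_\theta$ is the identity map of~\eqref{eq:levi}, so
$K^0\subset p_c(K^0)\otimes p'_c(\ff^\theta)$. The same holds for $p$. Intersecting these inclusions, we get $K^0\subset D\otimes\Sym Z$.
On the other hand, $D\subset K^0$, and $p$ induces a surjection $K^0/D_+K^0\to\Sym Z$. By Lemma~\ref{lem:free}, $\ch K^0\geq\ch D\cdot\ch\Sym Z$
coefficientwise. Hence $K^0=D\otimes\Sym Z$.
\end{proof}

\begin{example}
In type $A_1^{(1)}$, the case $\theta=0$ gives the algebras $U^+[w]$ and their duals. The remaining biclosed sets are
$\{\alpha_i+k\delta\}_{k\geq 0}$ for $i=0,1$. Over each of them lies a family indexed by the subsets of $\BZ_{>0}$.
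In type $A_2^{(1)}$, continuous families appear: for generic $\theta$, each $Z_k$ is an arbitrary subspace of a plane.
\end{example}


\subsection{Inclusions}
\

To compare different sets $B$, we place their spaces $\fz_B$ inside one space. Fix $\theta_0$ that kills no real root.
The real roots modulo $\BR\delta$ form a finite root system (nonreduced in type $A_{2n}^{(2)}$), and $\theta_0$ determines a base $\Pi$ of it.
We call $B$ \emph{adapted} to $\theta_0$ if its functional $\theta$ is nonnegative on $\Pi$. The components of $\theta$ then correspond to the connected
components of $J=\Pi\cap\ker\theta$. We write $J=J_+(B)\sqcup J_-(B)$, where $J_+$ comes from the large components and $J_-$ from the small ones.

Let $P=\fz^{\theta_0}$, so that $\ff^{\theta_0}=\Sym P$ and $\dim P_k=\mult(k\delta)$.

\begin{lemma}\label{lem:P}
There are graded subspaces $P(J)\subset P$, indexed by $J\subset\Pi$ and increasing in $J$, with the following property.
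If $\theta$ is nonnegative on $\Pi$, then there is an orthogonal decomposition
\begin{equation}\label{eq:P}
  P=\fz^\theta\oplus\bigoplus_c(P\cap\ff^c), \qquad \dim(P\cap\ff^c)_k=\mult_c(k\delta),
\end{equation}
and $P(J)=\bigoplus_{c\subset J}(P\cap\ff^c)$ whenever $J$ is a union of components of $\theta$.
\end{lemma}

\begin{proof}
Under Lemma~\ref{lem:levi}, the algebra $\bigotimes_c(\ff^c)^{\theta_0\geq 0}\otimes\Sym\fz^\theta$ corresponds to a coideal subalgebra with
the exponents of $\ff^{\theta_0\geq 0}$. By the maximality of $\ff^{\theta_0\geq 0}$, they coincide. Taking the degrees killed by $\theta_0$, we get
$\ff^{\theta_0}=\bigotimes_c(\ff^c)^{\theta_0}\otimes\Sym\fz^\theta$, compatibly with coproducts. Passing to primitive elements,
and applying Proposition~\ref{prop:levi} to each $\fg^c$, we obtain~\eqref{eq:P}.

For $J\subset\Pi$, let $B^J$ consist of the positive real roots that either satisfy $\theta_0>0$ or lie in the span of $J$ modulo $\delta$.
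Set $K^J=K(B^J,0)$ and $P(J)=P\cap K^J$. The elements of $K^J$ of degree $k\delta$ lie in a product of algebras $\ff^c$, hence in $(K^J_+)^2$.
So $K^J$ increases with $J$, by Corollary~\ref{cor:first}. If $J$ is a union of components of $\theta$, then
$\bigotimes_{c\subset J}\ff^c\otimes\bigotimes_{c\not\subset J}(\ff^c)^{\theta_0>0}$ corresponds to a coideal subalgebra with the exponents of $K^J$.
It equals $K^J$ by Theorem~\ref{thm:main}, and the formula for $P(J)$ follows.
\end{proof}

For $K=K(B,Z)$ with $B$ adapted to $\theta_0$, set $V(K)=P(J_+(B))\oplus Z$. As $Z$ varies, $V(K)$ runs through all graded subspaces $V$ with
\begin{equation}\label{eq:V}
  P(J_+(B))\subset V\subset P(J_-(B))^\perp\subset P .
\end{equation}
By~\eqref{eq:exponents}, we have $\dim V(K)_k=m_{k\delta}(K)$.

If $B\subset B'$ are biclosed with functionals $\theta,\theta'$, then a comparison of tails shows that $\theta$ and $\theta'$ take opposite
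nonzero signs on no root. So both sets are adapted to a generic $\theta_0$ close to $\theta+\theta'$.
The next result thus describes all inclusions.

\begin{theorem}\label{thm:order}
Let $K,K'$ be coideal subalgebras with $\Phi(K),\Phi(K')$ adapted to $\theta_0$. Then
$K\subset K'$ if and only if $\Phi(K)\subset\Phi(K')$ and $V(K)\subset V(K')$.
\end{theorem}

\begin{proof}
For $K=K(B,Z)$, let $K^\sharp$ be obtained by replacing $B_c$ with $\Delta_c^+$ for all large $c$. Let $K^\natural$ be obtained from $K^\sharp$ by
replacing $B_c$ with $\emptyset$ for all small $c$. Then $K,K^\natural\subset K^\sharp$, and all three algebras have the same imaginary exponents.
For small $c$, the algebra $K_c$ vanishes in the degrees $k\delta$. Therefore
\begin{equation}\label{eq:sharp}
  P\cap K^\sharp=P\cap K^\natural=V(K), \qquad K_{k\delta}\subset (K\cap K^\natural)+K_+^2, \qquad
  K^\natural_{k\delta}\subset Z+(K^\natural_+)^2 .
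\end{equation}
Also, $\Phi(K^\natural)$ consists of the positive real roots whose tails lie in $B$.

Let $K'=K(B',Z')$. If $K\subset K'$, then $B\subset B'$, and so $J_+(B)\subset J_+(B')$. Moreover, $Z\subset P\cap K'^\sharp=V(K')$.
Hence $V(K)\subset V(K')$.

Conversely, assume that $B\subset B'$ and $V(K)\subset V(K')$. Then $\Phi(K^\natural)\subset\Phi(K'^\natural)$ and $Z\subset K'^\natural$.
By Corollary~\ref{cor:first} and the last inclusion of~\eqref{eq:sharp}, we get $K^\natural\subset K'^\natural$. Suppose that $K\not\subset K'$.
By Corollary~\ref{cor:first}, a minimal degree in which the inclusion fails has the form $k\delta$. By~\eqref{eq:sharp}, there is
$x\in (K\cap K^\natural)_{k\delta}$ with $x\notin K'$. Then $x\in K'^\sharp$, while $r(x)\in x\otimes 1+K'\otimes\ff$ by minimality.
Lemma~\ref{lem:jump} gives $m_{k\delta}(K')<m_{k\delta}(K'^\sharp)$, a contradiction.
\end{proof}

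\begin{remark}
In particular, $K(B,0)\subset K'$ if and only if $B\subset\Phi(K')$. So any family of biclosed sets $B_a$ has a least upper bound,
namely the set of real roots of the algebra generated by the $K(B_a,0)$. This recovers the theorem of Barkley and Speyer~\cite{BS2}
that biclosed sets form a complete lattice in affine type.
\end{remark}


\section{Quantization of coisotropic subalgebras}\label{sec:quant}

In this section, we study the converse of Lemma~\ref{lem:limit}.


\subsection{Affine type}
\

\begin{theorem}\label{thm:quant}
If $\fg$ is affine, then every graded coisotropic subalgebra $\fs\subset\fn^+$ equals $\fs(K)$ for some coideal subalgebra $K\subset\ff$.
\end{theorem}

\begin{proof}
Write $B=\Phi(\fs)$ as in~\eqref{eq:biclosed}. By the first paragraph of the proof of Proposition~\ref{prop:levi}, no difference of two elements
of $\bigsqcup_c\Pi_c$ is a root. So their root vectors define a homomorphism $\bigoplus_c[\fg^c,\fg^c]\to\fg$. Its kernel contains no real root vector,
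so it is central and lies in degree zero. Let $\fa_k^+$ be the degree $k\delta$ part of the image of the large components, and let $\fa_k^-$ be
the degree $-k\delta$ part of the image of the small ones.

If $c$ is large (resp.\ small), then the roots of $\fm$ in $\Delta_c$ form a conjugate of $\Delta_c^+$ (resp.\ $-\Delta_c^+$) under the Weyl group of $\fg^c$.
As in the proof of Lemma~\ref{lem:lagr}, it follows that $\fa_k^\pm\subset\fm$. In other words,
\begin{equation}\label{eq:bounds}
  \fa_k^+\subset\fs_{k\delta}\subset(\fa_k^-)^\perp\cap\fg_{k\delta} .
\end{equation}
The same bounds hold for every $\fs(K(B,Z))$. By~\eqref{eq:exponents}, they are attained for $Z_k=0$ and for $Z_k=\fz_k^\theta$, respectively.

We now choose $Z_k$ inductively. Suppose that $Z_{<k}=Z_1\oplus\dots\oplus Z_{k-1}$ is such that $\fs(K(B,Z_{<k}))$ agrees with $\fs$ in
the degrees $j\delta$ for $j<k$. Let $M=K(B,Z_{<k})_{k\delta}$. For any $Z_k\subset\fz_k^\theta$, the algebra $K(B,Z_{<k}\oplus Z_k)$ equals $M\oplus Z_k$
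in degree $k\delta$. By~\eqref{eq:bounds}, $U(\fs)_{k\delta}$ lies between the classical limits of $M$ and of $M\oplus\fz_k^\theta$.
Lifting a basis of a complement to the former, we find $Z_k$ such that $M\oplus Z_k$ has limit $U(\fs)_{k\delta}$.
Then $K=K(B,\bigoplus_kZ_k)$ satisfies $\fs(K)=\fs$.
\end{proof}


\subsection{An indefinite counterexample}
\

\begin{theorem}\label{thm:nonquant}
Let $I=\{0,1,2\}$, with $a_{02}=a_{12}=-1$, $a_{20}=a_{21}=-4$, and $a_{01}=a_{10}=0$. There is a graded coisotropic subalgebra $\fs\subset\fn^+$
such that no coideal subalgebra $K\subset\ff$ satisfies $\ch K=\ch U(\fs)$.
\end{theorem}

\begin{proof}
We may take $(\alpha_2,\alpha_2)=2$, so that $(\alpha_1,\alpha_1)=8$. Write $(x,y)$ for the degree $\alpha_0+x\alpha_1+y\alpha_2$, and let
\begin{equation*}
  S=\{(0,0),(0,1),(0,2),(0,3),(0,4),(1,3),(1,4),(2,4),(1,5)\}.
\end{equation*}
Consider a space with one basis vector in each degree from $S$, and two operators which lower $x$ and $y$ by one, respectively.
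They are given by scalars on the arrows between neighboring points of $S$. The point $(1,4)$ has two outgoing arrows, $(0,0)$ has none,
and every other point has one. Let $a$ and $b$ be the products of the scalars along $(1,4)\to(0,4)\to(0,3)$ and along $(1,4)\to(1,3)\to(0,3)$.
Assume that all arrows not starting at $(1,4)$ are nonzero. The two quantum Serre relations for these operators impose conditions
only on the vectors of degrees $(2,4)$ and $(1,5)$. They read $a=[2]_{q^4}\,b$ and $[5]_q\,a=\frac{[5]_q[4]_q}{[2]_q}\,b$, that is,
\begin{equation}\label{eq:serre}
  a=(q^4+q^{-4})\,b \qquad \text{and} \qquad a=(q^2+q^{-2})\,b .
\end{equation}

At $q=1$, both equations become $a=2b$. Put the scalar $2$ on $(1,4)\to(0,4)$ and $1$ on all other arrows. This defines a module $M$ over
the subalgebra $\fn'\subset\fn^-$ generated by $f_1,f_2$. Its dual is generated by one vector, which is killed by $f_1$ and $f_2^5$.
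On the other hand, $Y=\bigoplus_{x,y}\fg_{(x,y)}$ is the irreducible integrable module with lowest weight vector $e_0$ over the rank two subalgebra
attached to $\{1,2\}$. Its graded dual is the quotient of $U(\fn')$ by the left ideal generated by $f_1$ and $f_2^5$, see~\cite[Corollary 10.4]{K}.
Hence $M$ embeds in $Y$ as a graded $\fn'$-submodule.

Let $\fs$ be the subalgebra generated by $M$. As $M$ is $\fn'$-stable, the standard cobracket maps $M$ to $M\wedge(\fh\oplus\fn^+)$.
By the cocycle identity, it maps $\fs$ to $\fs\wedge(\fh\oplus\fn^+)$. So $\fs$ is coisotropic.

Suppose that $\ch K=\ch U(\fs)$. Then $K_+$ vanishes in the degrees not involving $\alpha_0$, and $\dim K_{(x,y)}$ is $1$ on $S$ and $0$ elsewhere.
Let $r_i$ be the adjoint of right multiplication by $E_i$. These operators preserve $K$, satisfy the quantum Serre relations, and have no common kernel
in $\ff_+$. Since $r_0$ kills $K_{(x,y)}$ for $(x,y)\ne(0,0)$, every such point of $S$ has a nonzero outgoing arrow for the pair $r_1,r_2$.
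Thus all arrows not starting at $(1,4)$ are nonzero, and $(a,b)\ne(0,0)$. This contradicts~\eqref{eq:serre}.
\end{proof}


\section{Affine standard Lyndon words}\label{sec:lyndon}

In this section, $\fg$ is the untwisted affinization of a simple Lie algebra of rank $n$ with Cartan subalgebra $\bar\fh$.
Thus $\fg_{k\delta}=\bar\fh t^k$ and $\dim P(J)_k=|J|$. We fix any order on $I$.


\subsection{Recollections}
\

Words in $I$ are ordered lexicographically, with a proper prefix of a word being smaller than the word. A word is \emph{Lyndon} if it is smaller than
each of its proper suffixes. The \emph{standard factorization} $u=u_1u_2$ of a Lyndon word of length $|u|>1$ takes $u_1$ to be
the longest proper Lyndon prefix; then $u_2$ is Lyndon as well. A word is \emph{standard} for $U(\fn^+)$, or for $\ff$, if the corresponding
monomial in the generators is not a combination of the monomials of larger words of the same degree.

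Let $\SL$ be the set of Lyndon words that are standard for $U(\fn^+)$. Subwords of standard words are standard, and the standard words for $U(\fn^+)$
are the nonincreasing products of words from $\SL$, see~\cite{LR}. The set $\SL$ contains one word in each real degree, and we use these words to order
$\Delta^{+,\re}$. It contains $n$ words $\SL_1(k\delta)>\dots>\SL_n(k\delta)$ of degree $k\delta$. The \emph{chain} of a root $\alpha$ of the finite root system
is the sequence of positive roots $\alpha+k\delta$, and $h_\alpha\in\bar\fh$ denotes the coroot of $\alpha$. We need the following results of~\cite{ET1}.

\begin{enumerate}[label=(L\arabic*),leftmargin=1cm]
\item\label{L1}
If $u=u_1u_2$ is a standard factorization and $v$ is Lyndon with $|v|<|u|$, then $v>u_1$ if and only if $v>u$ (Lemma 4.2).

\item\label{L2}
If $\beta,\gamma,\beta+\gamma\in\Delta^{+,\re}$, then $\beta+\gamma$ lies between $\beta$ and $\gamma$ (Theorem 5.4).

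\item\label{L3}
Every chain is monotone, and the roots with decreasing chains form a positive system (Proposition 5.21, Corollary 5.23, Lemma 5.25).

\item\label{L4}
There is a complete flag $0=S_0\subset\dots\subset S_n=\bar\fh$ with the following property for all $i,k$. The standard factors of $\SL_i(k\delta)$ have
real degrees, lying in the chains of some $\pm\alpha$ with $h_\alpha\in S_i\setminus S_{i-1}$. If $i<n$, both factors are larger than $\SL_{i+1}(k\delta)$
(Propositions 4.18 and 6.2, Lemma 5.27).

\item\label{L5}
If the chain of $\alpha$ increases and $h_\alpha\notin S_{i-1}$, then its words are smaller than $\SL_i(k\delta)$ for all $k$.
If it decreases and $\alpha(S_i)\ne 0$, then its words are larger than $\SL_i(k\delta)$ for all $k$ (Proposition 5.21, Lemmas 4.15 and 4.17).
\end{enumerate}


\subsection{Lifting the flags}
\

Choose $\theta_0$ positive on the decreasing chains, using~\ref{L3}. For an upper set $\Sigma\subset\SL$, let $B_\Sigma$ be the set of its real degrees,
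and let $i_k(\Sigma)$ be the number of its words of degree $k\delta$.

\begin{proposition}\label{prop:lift}
Each $B_\Sigma$ is biclosed and adapted to $\theta_0$, and each $S_i$ is spanned by the coroots of a subset $J_i\subset\Pi$.
There is a unique coideal subalgebra $K_\Sigma$ with
\begin{equation*}
  \Phi(K_\Sigma)=B_\Sigma \qquad \text{and} \qquad V(K_\Sigma)_k=P(J_{i_k(\Sigma)})_k \quad \text{for all } k.
\end{equation*}
It increases with $\Sigma$, and $m_\beta(K_\Sigma)$ is the number of words of degree $\beta$ in $\Sigma$.
\end{proposition}

\begin{proof}
On a plane with finitely many roots, the order is monotone in the angle by~\ref{L2}. Any other plane spanned by real roots contains $\delta$,
and its positive real roots form two opposite chains. By~\ref{L5} and $\alpha(h_\alpha)\ne 0$, the increasing chain lies entirely below the decreasing one.
So the order is again monotone in the angle, and $B_\Sigma$ is biclosed. If $B_\Sigma$ contains the tail of only one of the two chains,
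it is that of the decreasing chain. Hence $B_\Sigma$ is adapted to $\theta_0$.

If $\alpha\in J_+(B_\Sigma)$, then $\Sigma$ contains a word of the increasing chain of $-\alpha$. If $\alpha\in J_-(B_\Sigma)$, then $\Sigma$ misses a word of
the decreasing chain of $\alpha$. By~\ref{L5}, we get for all $k$:
\begin{equation}\label{eq:flags}
  h_\alpha\in S_{i_k(\Sigma)} \ \text{ for } \alpha\in J_+(B_\Sigma), \qquad \alpha(S_{i_k(\Sigma)})=0 \ \text{ for } \alpha\in J_-(B_\Sigma).
\end{equation}

Let $\Sigma_i$ consist of the words in $\SL$ that are at least the left standard factor of $\SL_i(\delta)$. Set $J_i=J_+(B_{\Sigma_i})$ and $J_0=\emptyset$.
By~\ref{L4}, we have $i_1(\Sigma_i)=i$, and $\Sigma_i$ contains both standard factors of $\SL_j(\delta)$ for each $j\leq i$. As $B_{\Sigma_i}$ is closed,
it contains the whole chains of these factors. So the span of the coroots of $J_i$ contains $S_i$, and it equals $S_i$ by~\eqref{eq:flags}.

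In particular, $|J_i|=i$ and $J_{i-1}\subset J_i$. Now~\eqref{eq:flags} says that $J_{i_k(\Sigma)}$ contains $J_+(B_\Sigma)$ and is orthogonal to $J_-(B_\Sigma)$.
By Lemma~\ref{lem:P}, the prescribed space $V(K_\Sigma)$ satisfies~\eqref{eq:V}. The remaining claims follow from Theorems~\ref{thm:main} and~\ref{thm:order}.
\end{proof}

For a word $u$, we write $K_{\geq u}$ and $K_{>u}$ for the algebras attached to $\{\ell\in\SL \,|\, \ell\geq u\}$ and $\{\ell\in\SL \,|\, \ell>u\}$.

\begin{lemma}\label{lem:decomp}
If $v\in\SL$ and $K=K_{>v}$, then $K_{\deg v}\subset K_+^2$.
\end{lemma}

\begin{proof}
Let $\fs=\fs(K)$. If $\deg v$ is real, then $\fs_{\deg v}=0$. If $v=\SL_i(k\delta)$, then $\dim\fs_{k\delta}=i-1$. By~\ref{L4}, $\fs$ contains
the root vectors of the standard factors of $\SL_j(k\delta)$ for all $j<i$, and their brackets span $S_{i-1}t^k$.
In both cases $\fs_{\deg v}\subset[\fs,\fs]$, and Lemma~\ref{lem:limit} applies.
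\end{proof}


\subsection{Quantum bracketings}
\

For homogeneous $x,y\in\ff$, let $\ad_q(x)y=xy-q^{-(\deg x,\deg y)}yx$. This is a twisted derivation in $y$.
The \textbf{$q$-bracketing} of a Lyndon word is defined by $[i]=E_i$ and by $[u]=\ad_q([u_1])[u_2]$ for the standard factorization $u=u_1u_2$.
It equals the monomial of $u$ plus a combination of the monomials of larger words.

\begin{lemma}\label{lem:ad}
Let $K\subset K'$ be coideal subalgebras of $\ff$ whose exponents agree except possibly at $\gamma\ne 0$. Then $\ad_q(x)K\subset K$ for all $x\in K'_\gamma$.
\end{lemma}

\begin{proof}
The two algebras agree in degrees $<\gamma$, so $r(x)\in x\otimes 1+K\otimes\ff$. Let $y\in K_+$ be homogeneous, with $r(y)=\sum y'\otimes y''$,
and let $z=\ad_q(x)y$. Modulo $K\otimes\ff$, we have
\begin{equation*}
  r(z)\equiv(x\otimes 1)\,r(y)-q^{-(\gamma,\deg y)}\,r(y)\,(x\otimes 1)=\sum\ad_q(x)y'\otimes y'' .
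\end{equation*}
By induction on $\deg y$, we get $r(z)\in z\otimes 1+K\otimes\ff$. As $z\in K'$ and $\deg z\ne\gamma$, Lemma~\ref{lem:jump} gives $z\in K$.
\end{proof}

\begin{theorem}\label{thm:lyndon}
(a) For every upper set $\Sigma\subset\SL$, the products $[\ell_1]\cdots[\ell_m]$ with $\ell_1\geq\dots\geq\ell_m$ in $\Sigma$ form a basis of
the coideal subalgebra $K_\Sigma$.

\smallskip
\noindent
(b) A word is standard for $\ff$ if and only if it is standard for $U(\fn^+)$.
\end{theorem}

\begin{proof}
We first show, by induction on the length, that
\begin{equation}\label{eq:member}
  [u]\in K_{\geq u} \qquad \text{for every Lyndon word } u.
\end{equation}
This is clear for letters. Let $u=u_1u_2$ be a standard factorization, and let $K=K_{>u_1}\supset K_{\geq u}$. By induction, $[u_1]\in K_{\geq u_1}$ and
$[u_2]\in K_{\geq u_2}\subset K$. By Lemma~\ref{lem:ad}, the operator $\ad_q([u_1])$ preserves $K$, and so $[u]\in K$.
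By~\ref{L1}, the algebras $K$ and $K_{\geq u}$ coincide in all degrees of height $<|u|$. If their exponents at $\deg u$ agree too, we are done.

Otherwise, there is $u'\in\SL$ with $\deg u'=\deg u$ and $u_1<u'<u$. Then $u'=u_1v$ with $v<u_2$ and $\deg v=\deg u_2$.
A proper Lyndon prefix of $u'$ longer than $u_1$ would exceed $u$ by~\ref{L1}, which is impossible. So $u'=u_1v$ is the standard factorization,
and $v\in\SL$. Now $[u_2]\in K_{\geq u_2}\subset K_{>v}\subset K$, and Lemma~\ref{lem:decomp} gives $[u_2]\in K_+^2$. Applying the twisted derivation
$\ad_q([u_1])$, we get $[u]\in K_+^2$. Thus $[u]$ is a sum of products of elements of $K$ of height $<|u|$, and these lie in $K_{\geq u}$.
This proves~\eqref{eq:member}.

By~\eqref{eq:member}, we have $[\ell]\in K_\Sigma\cap\ff_\BA$ for $\ell\in\Sigma$. The classical limits of these elements lie in $\fs(K_\Sigma)$.
They are linearly independent, being triangular with respect to the basis of standard words. By Proposition~\ref{prop:lift}, they form a basis of
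$\fs(K_\Sigma)$. The PBW theorem and Nakayama's lemma now give (a).

Let $u\notin\SL$ be Lyndon. Then $[u]\in K_{\geq u}=K_{>u}$, so by (a) it is a combination of products $[\ell_1]\cdots[\ell_m]$ with $\ell_1>u$ and
$|\ell_1|\leq|u|$. Such products involve only words larger than $u$. Hence $u$ is not standard for $\ff$. Any word that is not standard for $U(\fn^+)$
has such a subword $u$, so it is not standard for $\ff$ either. Since $\ch\ff=\ch U(\fn^+)$, part (b) follows.
\end{proof}

\begin{remark}
Suppose that only finitely many words of $\SL$ exceed $\ell\in\SL$. Then $K_{>\ell}=U^+[w]$ and $K_{\geq\ell}=U^+[ws_i]$, with $\deg\ell=w\alpha_i$.
The algebra $U^+[ws_i]$ is one-dimensional in this degree. So $[\ell]$ is proportional to the last of Lusztig's root vectors generating $U^+[ws_i]$,
as in the finite type result of~\cite{L}.
\end{remark}


\end{document}
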